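\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\Msecat}{Msecat}
\DeclareMathOperator{\Hsecat}{Hsecat}
\DeclareMathOperator{\Mcat}{Mcat}
\DeclareMathOperator{\MTC}{MTC}
\DeclareMathOperator{\HTC}{HTC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Module sectional category and orthogonal complements]
{Module sectional category, Poincar\'e duality, and orthogonal complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrasquel-Vera, Kahl, and Vandembroucq proved that $\Msecat=\Hsecat$ for
every fibration whose base satisfies rational Poincar\'e duality. We prove
this by linear algebra alone. The required homotopy retraction is the
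projection of an explicit direct sum onto its first summand.
\end{abstract}

\maketitle

\section{Introduction}

Schwarz's sectional category \cite{Schwarz} counts the local sections needed
to cover the base of a fibration $p\colon E\to X$: one has $\secat(p)\leq m$
when $X$ is a union of $m+1$ open sets over which $p$ has sections. Rational
homotopy theory offers two approximations of this number, the module
sectional category $\Msecat(p)$ of \cite{FGKV} and the cohomology sectional
category $\Hsecat(p)$. They extend to fibrations the module category $\Mcat$
and the Toomer invariant $e_0$, which agree on simply connected Poincar\'e
duality complexes by a theorem of F\'elix, Halperin, and Lemaire \cite{FHL}.
In Section \ref{sec:proof} we give an elementary proof of the following
generalization, due to Carrasquel-Vera, Kahl, and Vandembroucq
\cite[Theorem 1.1]{CKV}:

\begin{thm}\label{main}
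If $p\colon E\to X$ is a fibration and $H^*(X;\Q)$ is a Poincar\'e duality
algebra, then $\Msecat(p)=\Hsecat(p)$.
\end{thm}

The task is to find a homotopy retraction of $A$-modules for a morphism
$f\colon A\to B$ that is injective in cohomology, given that $H(A)$ satisfies
Poincar\'e duality. The earlier arguments map $B$ to a dual module, show that
the composite with $f$ is a quasi-isomorphism, and then call on homotopical
algebra to invert it. In \cite{CKV}, which builds on an argument of F\'elix,
$f$ is first replaced by a surjection, and the inversion uses the model
structure on modules, a factorization, and the lifting lemma. The related
criterion \cite[Lemma 3]{CPV} uses a semifree resolution of the dual of $A$.
The shortest argument we know of is that of Milivojevi\'c, Stelzig, and
Zoller \cite[Section 4]{MSZ}. It needs no surjection, but it rests on the
invertibility of quasi-isomorphisms of $A_\infty$-bimodules, and the
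resulting $A_\infty$-retraction must still be rectified to give Theorem
\ref{main}.

Our proof has no inversion step. We write down a module $F$ whose cohomology
is the orthogonal complement of $H(A)$ in $H(B)$. Then $A\oplus F\to B$ is a
quasi-isomorphism, and the retraction is the projection $A\oplus F\to A$. No
resolution, model structure, lifting lemma, or $A_\infty$-structure is
involved, and no result from the literature is used.

The ingredients have a history. The pairing between $B$ and $A$ is the one
used in \cite{CKV} and, in the form taken here, in \cite{MSZ}. The splitting
of $H(B)$ is classical for maps of degree one \cite[Lemma 2.2]{Wall}; for our
hypotheses, see \cite[Remark 2.3]{MSZ2}. The module $F$ is a shifted mapping
cone, analogous to the kernel complex of algebraic surgery \cite{Ranicki}.
What we add is the observation that this cone, used as a complement, already
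supplies the strictly commutative diagram that defines $\Msecat$. Section
\ref{sec:TC} recalls the consequence for topological complexity.

The ground field is $\Q$. As in \cite{CKV}, complexes and modules are
$\Z$-graded and differentials have degree $+1$. No space is assumed to be
simply connected, and no cochain algebra or module is assumed to be of
finite type.

\section{Modules, $\Msecat$, and $\Hsecat$}

\subsection{DGA modules}

Let $A$ be a commutative cochain algebra. By an \emph{$A$-module} we mean a
differential graded module. To save signs we write the action on the right,
so that the Leibniz rule reads
\[
d(ba)=(db)a+(-1)^{|b|}b\,da .
\]
The formula $ab=(-1)^{|a||b|}ba$ identifies left and right modules. A
morphism of cochain algebras $f\colon A\to B$ is a morphism of $A$-modules
for the action $ba=bf(a)$.

A \emph{homotopy retraction} of a morphism of $A$-modules $f\colon A\to B$
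consists of an $A$-module $P$ and morphisms of $A$-modules
\[
i\colon A\to P,\qquad r\colon P\to A,\qquad \psi\colon P\to B
\]
such that $ri=\mathrm{id}_A$, $\psi i=f$, and $\psi$ is a quasi-isomorphism.
This is the definition of \cite[Section 2.2]{CKV}.

\subsection{The invariants $\Msecat$ and $\Hsecat$}

For a fibration $p\colon E\to X$, let $j^mp\colon \ast^m_XE\to X$ be the
fiberwise join of $m+1$ copies of $p$. Passing to Sullivan's polynomial
forms gives a morphism of commutative cochain algebras
\[
f_m=A_{PL}(j^mp)\colon A_{PL}(X)\to A_{PL}(\ast^m_XE),
\]
whose source has cohomology algebra $H^*(X;\Q)$. One sets
\begin{align*}
\Msecat(p)&=\inf\{m : f_m \text{ has a homotopy retraction of }
   A_{PL}(X)\text{-modules}\},\\
\Hsecat(p)&=\inf\{m : H(f_m) \text{ is injective}\},
\end{align*}
with $\inf\emptyset=\infty$. A homotopy retraction of $f_m$ provides the left
inverse $H(r)H(\psi)^{-1}$ of $H(f_m)$. Hence $\Hsecat(p)\leq\Msecat(p)$.

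\section{Fibrations over Poincar\'e duality spaces}\label{sec:proof}

\subsection{Poincar\'e duality}

Let $H$ be a finite dimensional commutative graded algebra, concentrated in
degrees $0,\dots,n$, with $H^0=\Q$. It is a \emph{Poincar\'e duality algebra}
of \emph{formal dimension} $n$ if $H^n$ is one-dimensional and the product
$H^k\times H^{n-k}\to H^n$ is a perfect pairing for every $k\in\Z$.

Besides this definition we need one fact about a cochain complex $A$:
\begin{equation}\label{lin}
\text{a linear form on $A^k$ kills the cocycles if and only if it has the
form $\theta\circ d$,}
\end{equation}
where $\theta$ is a linear form on $A^{k+1}$. Indeed, a form that kills
$\ker d$ factors through $d(A^k)$, and a form on $d(A^k)$ extends to
$A^{k+1}$. The converse is clear.

\subsection{Proof of Theorem \ref{main}}

The remaining inequality $\Msecat(p)\leq\Hsecat(p)$ is the case $f=f_m$ of the
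next statement.

\begin{thm}\label{alg}
Let $A$ be a commutative cochain algebra whose cohomology is a Poincar\'e
duality algebra. Every morphism of $A$-modules $f\colon A\to B$ that is
injective in cohomology has a homotopy retraction.
\end{thm}

\begin{proof}
Let $n$ be the formal dimension, and let the cocycle $\omega$ represent a
generator of $H^n(A)$. As $f(\omega)$ is not a coboundary, there is a linear
form $\lambda\colon B^n\to\Q$ that kills the coboundaries and sends
$f(\omega)$ to $1$. For $b\in B^k$, let $\lambda_b$ be the form
$x\mapsto\lambda(bx)$ on $A^{n-k}$. Since $\lambda(f(a)x)=\lambda(f(ax))$,
Poincar\'e duality says that the composite
\begin{equation}\label{dual}
H^k(A)\xrightarrow{\;H(f)\;}H^k(B)
\xrightarrow{\;[b]\mapsto\lambda_b\;}\Hom(H^{n-k}(A),\Q)
\end{equation}
is bijective. Thus $H(B)=\im H(f)\oplus K$, where $K$, the orthogonal
complement of $H(A)$, is the kernel of the second map.

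\emph{The module $F$.} Put $F^k=B^k\oplus\Hom(A^{n-k+1},\Q)$. For
$u=(b,\theta)\in F^k$ and homogeneous $a\in A$, define
\[
ua=\bigl(ba,\ x\mapsto\theta(ax)\bigr),\qquad
du=\bigl(db,\ \lambda_b-(-1)^k\theta\circ d\bigr).
\]
The action is clearly unital and associative. We have $d^2u=0$, because the
second component of $d^2u$ sends $x$ to $\lambda(d(bx))=0$. The Leibniz rule
holds, because the second components of $d(ua)$ and of $(du)a+(-1)^ku\,da$
both send $x$ to $\lambda(bax)-(-1)^{k+|a|}\theta(a\,dx)$. So $F$ is an
$A$-module, and $\pi\colon F\to B$, $\pi(b,\theta)=b$, is a morphism of
$A$-modules.

\emph{The image of $H(\pi)$ is $K$.} A cocycle $b\in B^k$ lifts to a cocycle
of $F$ exactly when $\lambda_b=(-1)^k\theta\circ d$ for some $\theta$. By
\eqref{lin}, this means that $[b]\in K$.

\emph{The map $H(\pi)$ is injective.} Consider a cocycle of $F^k$ whose first
component is a coboundary $db'$. After subtracting $d(b',0)$, we may assume
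that it is $(0,\theta)$, with $\theta\circ d=0$. Then $\theta$ defines a form
on $H^{n-k+1}(A)$. By \eqref{dual}, there is a cocycle $a\in A^{k-1}$ such that
$\theta-\lambda_{f(a)}$ kills the cocycles. By \eqref{lin}, we can write
$\theta-\lambda_{f(a)}=(-1)^k\eta\circ d$, and so $(0,\theta)=d(f(a),\eta)$.

It follows that
\[
\psi\colon A\oplus F\to B,\qquad \psi(a,u)=f(a)+\pi(u),
\]
is a quasi-isomorphism. With $i(a)=(a,0)$ and $r(a,u)=a$, we have
$ri=\mathrm{id}_A$ and $\psi i=f$.
\end{proof}

\section{Application to topological complexity}\label{sec:TC}

Farber's topological complexity \cite{Farber} of $X$ is $\secat(ev_{0,1})$,
where $ev_{0,1}\colon X^{[0,1]}\to X\times X$ sends a path to its endpoints.
Write $\MTC(X)=\Msecat(ev_{0,1})$ and $\HTC(X)=\Hsecat(ev_{0,1})$. As in
\cite[Section 4]{CKV}, Theorem \ref{main} yields:

\begin{cor}
The invariants $\MTC$ and $\HTC$ agree on every space $X$ whose rational
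cohomology is a Poincar\'e duality algebra.
\end{cor}

\begin{proof}
A tensor product of perfect pairings of finite dimensional spaces is perfect.
By the K\"unneth formula, the base $X\times X$ therefore satisfies the
hypothesis of Theorem \ref{main}.
\end{proof}

\end{document}
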